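\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{Question}{Question}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Bo}{B^\circ}
\newcommand{\Bc}{\overline{B^\circ}}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{A Short Proof of the Approximate Extension Theorem\\ in Sobolev Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n<p<\infty$, and let $\mu$ be a compactly supported Borel regular measure on $\R^n$, not necessarily $\sigma$-finite. A theorem of Drake gives a linear operator that splits each function in $L^{m,p}(\R^n)+L^p(d\mu)$ into its two parts, optimally up to a constant depending only on $m$, $n$, and $p$. It also gives a formula for the order of magnitude of the seminorm. We give a short, self-contained proof of this theorem, including the description of the operator by functionals whose supports have bounded overlap. Cubes are labeled by maximal determinants, which reduces the linear algebra to Cramer's rule. The formula for the seminorm plays no part in the induction and is read off from the operator at the end.
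\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $m,n\ge1$ and an exponent $p\in(n,\infty)$. We write $L^{m,p}(\R^n)$ for the space of real functions with finite seminorm $\|F\|_{L^{m,p}(\R^n)}=\max_{|\alpha|=m}\|\partial^\alpha F\|_{L^p(\R^n)}$. Such a function has a $C^{m-1}$ representative, which we always use. Its jet $J_xF$ is its Taylor polynomial at $x$, taken in the space $\cP$ of polynomials of degree at most $m-1$.

For a Borel regular measure $\mu$, the sum space $\J(\mu)=L^{m,p}(\R^n)+L^p(d\mu)$ is the set of Borel functions $f$ for which
\[
\|f\|_{\J(\mu)}=\inf_{F\in L^{m,p}(\R^n)}\Big(\|F\|_{L^{m,p}(\R^n)}^p+\int|F-f|^p\,d\mu\Big)^{1/p}
\]
is finite. One may regard $f$ as data and $\mu$ as the penalty for missing the data.

\begin{Question}
Is this infimum attained, up to a constant factor, by a function $F$ that depends linearly on $f$?
\end{Question}
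\begin{Question}
Is there a formula for its order of magnitude?
\end{Question}

Drake \cite{Dr} answered both questions. To state her result, let $Wh(K)$ be the space of families $\vec S=(S_x)_{x\in K}$ in $\cP$. Let $\|\vec S\|_{L^{m,p}(K)}$ be the infimum of $\|F\|_{L^{m,p}(\R^n)}$ over all $F$ with $J_xF=S_x$ for every $x\in K$. Constants $c,C$ depend only on $m,n,p$.

\begin{THM}[{\cite[Theorem 1]{Dr}}]\label{main}
Let $\mu$ be a compactly supported Borel regular measure on $\R^n$. There are a linear operator $T:\J(\mu)\to L^{m,p}(\R^n)$ and a map $M:\J(\mu)\to\R$ such that, for all $f\in\J(\mu)$,
\begin{gather}
\|f\|_{\J(\mu)}\le\|Tf\|_{L^{m,p}(\R^n)}+\|Tf-f\|_{L^p(d\mu)}\le C\|f\|_{\J(\mu)},\label{T1}\\
c\,Mf\le\|Tf\|_{L^{m,p}(\R^n)}+\|Tf-f\|_{L^p(d\mu)}\le C\,Mf,\label{T2}\\
Mf=\Big(\|\vec S(f)\|_{L^{m,p}(K)}^p+\sum_{\ell\in\N}\Big(\int_{A_\ell}|\zeta_\ell(f)-f|^p\,d\mu+|\psi_\ell(f)|^p\Big)\Big)^{1/p}.\label{T3}
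\end{gather}
Here $K$ and the Borel sets $A_\ell$ lie in $\supp(\mu)$, and the maps $\vec S:\J(\mu)\to Wh(K)$ and $\psi_\ell:\J(\mu)\to\R$ are linear. Each $\zeta_\ell$ is a linear map into the Borel functions, and takes values in $L^p(d\mu)$ if $\mu$ is $\sigma$-finite.
\end{THM}

The purpose of this paper is to give a short proof of Theorem \ref{main} and of the following refinement. The support of a linear functional $\omega$ on $\J(\mu)$ is the complement of the union of all open sets $U$ such that $\omega(f)=0$ whenever $\supp(f)\subset U$.

\begin{THM}[{\cite[Theorems 3 and 4]{Dr}}]\label{struct}
One can choose $T$ and $M$ together with a family $\Omega$ of linear functionals on $\J(\mu)$ so that no point lies in more than $C$ of their supports, and the following hold.
\begin{enumerate}
\item For each $x\in\R^n$ there are $\Omega_x\subset\Omega$ with $|\Omega_x|\le C$ and polynomials $v_{\omega,x}\in\cP$ such that $J_xTf=\sum_{\omega\in\Omega_x}\omega(f)\,v_{\omega,x}$ for all $f$.
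\item Each $\psi_\ell$, and each functional $f\mapsto\zeta_\ell(f)(y)$, is a linear combination of at most $C$ members of $\Omega$.
\item For $y\in K$, the coefficients of $S_y(f)$ are members of $\Omega$ supported in $\{y\}$.
\item If $\mu$ is finite, then $K=\emptyset$, the family $\Omega$ is finite, and the sum in \eqref{T3} has finitely many terms.
\end{enumerate}
\end{THM}

\begin{remark}
Two conventions of \cite{Dr} need to be interpreted.

First, $\zeta_\ell$ is written there as a map into $L^p(d\mu)$ for every $\mu$. Without $\sigma$-finiteness one can ask only that $\zeta_\ell(f)-f\in L^p(A_\ell,d\mu)$. Indeed, for counting measure on a cube, $\zeta_\ell(1)\in L^p(d\mu)$ would force every $A_\ell$ to be finite. Then \eqref{T3} would make $\J(\mu)$ separable, which it is not.

Second, the members of $\Omega$ are called bounded there. They cannot all be bounded by $\|\cdot\|_{\J(\mu)}$ when $\mu\ne0$, since $\|1\|_{\J(\mu)}=0$ and $T1\neq0$. Ours are bounded by the seminorm \eqref{JB}, which includes lower order terms, on a cube containing $\supp(\mu)$.
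\end{remark}

Let $L^{m,p}(E)$ be the space of restrictions to $E$ of functions in $L^{m,p}(\R^n)$, with the quotient seminorm. Exact extension is a special case of Theorem \ref{main}.

\begin{COR}[\cite{FIL,Dr}]\label{trace}
For every compact $E\subset\R^n$ there is a linear operator $T:L^{m,p}(E)\to L^{m,p}(\R^n)$ of norm at most $C$ with $Tf=f$ on $E$. It has the structure given in Theorem \ref{struct}, and
\[
c\|f\|_{L^{m,p}(E)}^p\le\|\vec S(f)\|_{L^{m,p}(K)}^p+\sum_\ell|\psi_\ell(f)|^p\le C\|f\|_{L^{m,p}(E)}^p.
\]
\end{COR}

\subsection{Background}

The extension problem goes back to Whitney \cite{Wh}. Fefferman's work on $C^m$ \cite{Fe} introduced the scheme that we follow: an induction over sets of multi-indices, called labels, with a Calder\'on--Zygmund decomposition at each step. The role of monotonic labels was also found there. Length scales attached to labels appear in the work of Fefferman and Klartag \cite{FK}.

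For Sobolev spaces with $p>n$, Shvartsman solved the extension problem \cite{Sh1} and the sum space problem \cite{Sh2} for $m=1$. Israel \cite{Is} treated $L^{2,p}(\R^2)$ and introduced keystone squares; see also \cite{Sh3}. Fefferman, Israel, and Luli \cite{FIL} constructed linear extension operators for all $m$ and $n$. Drake \cite{Dr} extended their argument to measures and dealt with the points at which an infinite decomposition accumulates. To our knowledge, hers is the only previous proof of Theorem \ref{main} for $m\ge2$. Recent work concerns $L^{2,p}(\R^2)$ with $p<2$, and weighted trees \cite{YYZ,JL}.

The simplification closest to ours is due to Carruth, Frei-Pearson, Israel, and Klartag \cite{CFIK,CFI}, for $C^{m-1,1}$. They replace labels by transversality to a dilation and translation invariant subspace of $\cP$, and they induct on a complexity that is monotone in the scale. Our subspace $\cP_\cA$ and our weight play these two roles.

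\subsection{Overview of the Proof of Theorem \ref{main}}

The Sobolev functions that lie in $L^p(d\mu)$ form a normed space $Y$, which describes the freedom in choosing an approximate extension. For each cube and each label $\cA$, we take the largest determinant formed by the $\cA$-derivatives of functions in the unit ball of $Y$. The \emph{leading label} of the cube maximizes this determinant, multiplied by a fixed factor that makes the maximizer monotonic. Each determinant is a pure power of the radius of the cube. The exponent is the \emph{weight} of the label, and we induct on the weight.

In the inductive step, a critical radius $\rho(y)$ marks the scale below which the weight increases. Above this scale, the derivatives indexed by $\cA$ can be set to zero, and the other derivatives are then determined by the data up to a controlled error. We choose such jets at keystone points, subtract them from the data, solve below the critical scale by induction, and patch. This outline comes from \cite{Is,FIL,Dr}. The savings are in how it is carried out.
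\begin{itemize}
\item Three short lemmas on determinants replace the theory of $(\cA,x,\epsilon,\delta)$-bases and the procedures for improving them. Choosing a basis by maximizing a determinant is Auerbach's device. Nagel, Stein, and Wainger \cite{NSW} use it scale by scale, with Cramer's rule, for vector fields.
\item The keystone jets come from the Hahn--Banach theorem. In \cite{FIL,Dr} they come from minimizing a formula for the local seminorm, so that formula has to be carried through the induction. Our induction carries only the operator.
\item Keystone points are contact points of a Lipschitz minorant of $\rho$, as in Ekeland's principle \cite{Ek}. One maximal function estimate, of the kind used in \cite{Ca,Sh1}, replaces the chains of cubes.
\item Infinite measures require only a truncation of the decomposition.
\end{itemize}
We use no result from the extension literature. The outside tools are the Hahn--Banach theorem and the textbook facts listed in Section \ref{sec:notation}.

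\section{Notation and Standard Estimates}\label{sec:notation}

\subsection{Notation}

A constant is \emph{universal} if it depends only on $m,n,p$. The symbols $\lesssim$ and $\simeq$, and the words ``boundedly many'' and ``bounded overlap'', refer to universal constants. We use the maximum norm on $\R^n$, so the open ball $B(x,r)$ is a cube. The concentric dilate of a cube $B$ is written $tB$. We put $|\nabla^kF|=\max_{|\alpha|=k}|\partial^\alpha F|$.

Let $\cM$ be the set of multi-indices of order at most $m-1$, and let $D=|\cM|$. Put $s=m-n/p$ and $\gamma=1-n/p$, so that $s-|\alpha|\ge\gamma>0$ on $\cM$. The scaled Taylor coefficients of a function, and the size of its jet, are
\[
\tau_\alpha^{x,r}F=r^{|\alpha|-s}\,\frac{\partial^\alpha F(x)}{\alpha!},\qquad |F|_{x,r}=\max_{\alpha\in\cM}|\tau^{x,r}_\alpha F|.
\]
For $B=B(x,r)$, $F\in W^{m,p}(B)$, and a Borel function $f$, define
\begin{gather}
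\|F\|_B=\sum_{k=0}^m r^{k-m}\|\nabla^kF\|_{L^p(B)},\qquad
\E_B(F,f)=\|F\|_B+\|F-f\|_{L^p(B,d\mu)},\notag\\
\|f\|_{\J(B)}=\inf_{F\in W^{m,p}(B)}\E_B(F,f).\label{JB}
\end{gather}
The Borel functions on $B$ for which \eqref{JB} is finite form a seminormed space $\J(B)$, which contains $\cP$. Finally, $Y$ is the space of $\varphi\in L^{m,p}(\R^n)$ for which
\[
\|\varphi\|_Y=\|\nabla^m\varphi\|_{L^p(\R^n)}+\|\varphi\|_{L^p(d\mu)}<\infty.
\]

\subsection{Standard Estimates}

From the definition,
\begin{equation}\label{scale}
|F|_{x,R}\le(r/R)^\gamma|F|_{x,r}\qquad(r\le R).
\end{equation}
For $P\in\cP$ we have $|P|_{y,R}\simeq|P|_{x,r}$ when $R\simeq r$ and $|x-y|\lesssim r$. We use this without comment.

Let $B$ be a cube of radius $r$, and let $y,z\in\overline B$. Morrey's inequality \cite[Chapter 7]{GT} gives
\begin{equation}\label{morrey}
|J_yF-J_zF|_{y,r}\lesssim r^{n/p-n/q}\|\nabla^mF\|_{L^q(B)}\qquad\text{for } q\in\Big\{p,\frac{n+p}2\Big\}.
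\end{equation}
It follows that
\begin{equation}\label{equiv}
\|F\|_B\simeq\|\nabla^mF\|_{L^p(B)}+|F|_{y,r}.
\end{equation}
The space $W^{m,p}(B)$ embeds in $C^{m-1,\gamma}(\overline B)$, and hence compactly in $C^{m-1}(\overline B)$. If $\theta\in C_c^\infty(B)$ and $|\nabla^k\theta|\lesssim r^{-k}$ for $k\le m$, then the Leibniz rule gives
\begin{equation}\label{cutoff}
\|\theta F\|_Y\lesssim\E_B(F,0).
\end{equation}

We also use the Hardy--Littlewood maximal theorem, Lebesgue's density theorem, and the fact that the gradient of a Sobolev function vanishes almost everywhere on its zero set \cite[Lemma 7.7]{GT}.

Auerbach's lemma \cite[Proposition 1.c.3]{LT} says that a normed space of finite dimension has a basis of unit vectors whose coordinate functionals have norm one. Applied modulo vectors of seminorm zero, it has two consequences.
\begin{description}
\item[(A1)] A seminorm on a space of dimension $k$ is equivalent to $(\sum_{i\le k}|\psi_i(\cdot)|^p)^{1/p}$ for some linear functionals $\psi_i$, with constants depending only on $k$.
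\item[(A2)] There is a linear map $\Pi:\J(B)\to\cP$, whose coefficients are bounded functionals, such that $\|f-\Pi f\|_{\J(B)}\le(D+1)\inf_{P\in\cP}\|f-P\|_{\J(B)}$.
\end{description}
For (A2), take such a basis for a complement in $\cP$ of the polynomials of seminorm zero. Extending its coordinate functionals by Hahn--Banach gives a projection $\Pi$ of norm at most $D$ onto that complement.

\section{Structure of the Proof}\label{sec:structure}

\subsection{Plan for the Proof}

The main theorems will follow from a local statement.

\begin{prop}[Local Extension Theorem]\label{local}
There is a universal $a\in(0,1/4]$ with the following property. For every Borel measure $\mu$ and every cube $B$, there is a linear map $T_B:\J(B)\to W^{m,p}(aB)$ such that
\begin{equation}\label{localest}
\E_{aB}(T_Bf,f)\lesssim\|f\|_{\J(B)}.
\end{equation}
\end{prop}

Only the restriction of $\mu$ to $B$ matters here, so we may add Lebesgue measure on a cube disjoint from $B$. Until the end of Section \ref{sec:mainlemma} we therefore assume that \emph{$\mu$ dominates a positive multiple of Lebesgue measure on some cube}. The unit ball of $Y$ is then bounded in $C^{m-1,\gamma}$ on each compact set. No constant below depends on these bounds.

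The substitutions $F\mapsto r^{-s}F(x+r\,\cdot)$ and $\mu\mapsto r^{sp}\mu(x+r\,\cdot)$ preserve this assumption and the norm of $Y$. They carry $\E_{B(x,r)}$ to $\E_{B(0,1)}$ and $\tau^{x,r}_\alpha$ to $\tau_\alpha^{0,1}$. Thus we may normalize any one cube to be $B(0,1)$.

\subsection{Labels}

A \emph{label} is a subset $\cA\subset\cM$. Its \emph{weight} is $w(\cA)=\sum_{\alpha\in\cA}(s-|\alpha|)$. Define $V_\emptyset=1$ and
\[
V_\cA(x,r)=\sup\Big\{\big|\det(\tau^{x,r}_\alpha\varphi_\beta)_{\alpha,\beta\in\cA}\big|:\ \|\varphi_\beta\|_Y\le1\text{ for all }\beta\in\cA\Big\}.
\]
This is finite and continuous in $x$, and
\begin{equation}\label{power}
V_\cA(x,r)=r^{-w(\cA)}V_\cA(x,1).
\end{equation}

\begin{lem}[Cramer's Rule]\label{cramer}
Fix $(x,r)$ and drop it from the notation. Suppose that $\|\varphi_\alpha\|_Y\le1$ for $\alpha\in\cA$, and that $\Delta=|\det(\tau_\alpha\varphi_{\alpha'})_{\alpha,\alpha'\in\cA}|>0$. Let $(u_\alpha)_{\alpha\in\cA}$ be the basis of the span of the $\varphi_\alpha$ that is dual to $(\tau_\alpha)_{\alpha\in\cA}$. Put
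\[
F^x=F-\sum_{\alpha\in\cA}(\tau_\alpha F)\,u_\alpha .
\]
Then for $\alpha\in\cA$, $\beta\in\cM\setminus\cA$, and $\varphi\in Y$,
\[
\text{\rm(a) }\|u_\alpha\|_Y\le\frac{D\,V_{\cA\setminus\{\alpha\}}}{\Delta},\quad
\text{\rm(b) }|\tau_\beta u_\alpha|\le\frac{V_{(\cA\setminus\{\alpha\})\cup\{\beta\}}}{\Delta},\quad
\text{\rm(c) }|\tau_\beta\varphi^x|\le\frac{V_{\cA\cup\{\beta\}}}{\Delta}\|\varphi\|_Y.
\]
\end{lem}

\begin{proof}
Up to sign, the coefficients of $\Delta u_\alpha$ in the basis $(\varphi_{\alpha'})$ are the cofactors of the row $\tau_\alpha$. This gives (a). Hence $\pm\Delta\,\tau_\beta u_\alpha$ is the determinant with the row $\tau_\alpha$ replaced by $\tau_\beta$, which gives (b).

For (c), border the matrix with the row $\tau_\beta$ and the column $\varphi$. Replacing $\varphi$ by $\varphi^x$ is a column operation, and it makes the new column vanish in the rows indexed by $\cA$. So the bordered determinant is $\pm\Delta\,\tau_\beta\varphi^x$.
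\end{proof}

\begin{lem}[Change of Base Point]\label{transport}
If $|y|\le1$, then $\max_\cB V_\cB(y,1)\lesssim\max_\cB V_\cB(0,1)$.
\end{lem}

\begin{proof}
By \eqref{morrey}, each $\tau_\beta^{y,1}$ is a combination of the $\tau_\alpha^{0,1}$ with bounded coefficients, plus a remainder functional of norm $\lesssim1$ on $Y$. Substitute this into each row of a determinant defining $V_\cB(y,1)$. We get a bounded combination of determinants in which each row is either some $\tau_\alpha^{0,1}$ or a remainder. Expand along the remainder rows. Each minor that is left either has a repeated row or is bounded by some $V_{\cB'}(0,1)$.
\end{proof}

A label $\cA$ is \emph{monotonic} if $\alpha\in\cA$ and $\alpha+e_i\in\cM$ imply $\alpha+e_i\in\cA$. The affine function $\nu(\alpha)=1+\sum_{i=1}^n m^{i-1}\alpha_i$ takes distinct positive integer values on $\cM$. For a constant $\Gamma\ge1$, put
\[
\nu(\cA)=\sum_{\alpha\in\cA}\nu(\alpha),\qquad\Theta_\cA=\Gamma^{3^{\nu(\cA)}},\qquad U_\cA(x,r)=\Theta_\cA V_\cA(x,r).
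\]

\begin{define}
A label $\cA$ is \emph{leading} at $(x,r)$ if $U_\cA(x,r)\ge U_\cB(x,r)$ for all labels $\cB$.
\end{define}

\begin{lem}[Monotonicity]\label{monotone}
If $\Gamma$ is a large enough universal constant, then every leading label is monotonic.
\end{lem}

\begin{proof}
Implicit constants in this proof do not depend on $\Gamma$. Let $\cA$ be leading at $(0,1)$, and put $\Theta=\Theta_\cA$. Then $V_\cB\le\Theta V_\cA$ for every $\cB$, so $V_\cA>0$. Moreover $V_\cB\le\Theta^{-2}V_\cA$ if $\nu(\cB)>\nu(\cA)$, because then $\Theta_\cB\ge\Theta^3$. Apply Lemma \ref{cramer} to functions with $\Delta\ge V_\cA/2$. For $\alpha\in\cA$ and $\beta\in\cM$, parts (a) and (b) give
\begin{equation}\label{ubound}
\|u_\alpha\|_Y+|u_\alpha|_{0,1}\lesssim\Theta,\qquad|\tau_\beta u_\alpha|\lesssim\Theta^{-2}\ \text{ if }\nu(\beta)>\nu(\alpha).
\end{equation}

Suppose that $\alpha\in\cA$ and $\kappa=\alpha+e_i\in\cM\setminus\cA$. Let $\varphi=\theta x_iu_\alpha$, where $\theta\in C_c^\infty(B(0,1))$ is a fixed function equal to $1$ near $0$. By \eqref{equiv} and \eqref{cutoff}, $\|\varphi\|_Y\lesssim\Theta$. Part (c) then gives $|\tau_\kappa\varphi^0|\lesssim\Theta^{-1}$. On the other hand, multiplication by $x_i$ shifts Taylor coefficients, so
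\[
\tau_\kappa\varphi^0=1-\sum_{\beta\in\cA,\ \beta_i>0}(\tau_{\beta-e_i}u_\alpha)(\tau_\kappa u_\beta).
\]
In each term $\beta\ne\kappa$. Hence either $\nu(\kappa)>\nu(\beta)$, or else $\nu(\beta)>\nu(\kappa)$, which means $\nu(\beta-e_i)>\nu(\alpha)$. By \eqref{ubound}, one factor is $\lesssim\Theta^{-2}$ and the other is $\lesssim\Theta$. Thus $1\lesssim\Theta^{-1}\le\Gamma^{-1}$, which fails for large $\Gamma$.
\end{proof}

We fix such a $\Gamma$. From now on $\Theta_\cA\simeq1$ for all labels.

\subsection{The Induction}

\begin{lem}[Main Lemma for $w$]\label{mainlemma}
The conclusion of Proposition \ref{local} holds for $B(x,r)$ whenever a label of weight $w$ is leading at $(x,r)$.
\end{lem}

Every cube has a leading label, and there are at most $2^D$ weights. So Proposition \ref{local} follows once we prove the Main Lemma for $w$, assuming it for all larger weights. The largest weight needs no separate argument, because the inductive hypothesis is never invoked in that case. The constant $a$ is chosen in Lemma \ref{radius} and is the same for all $w$.

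Normalize $B=B(0,1)$, and let $\cA$ be a leading label at $(0,1)$ of weight $w$. Write $\Bo=aB$, and let
\[
\cP_\cA=\{P\in\cP:\partial^\alpha P\equiv0\text{ for all }\alpha\in\cA\}.
\]
Since $\cA$ is monotonic, Taylor's formula shows that $P\in\cP_\cA$ as soon as $\partial^\alpha P(y)=0$ for all $\alpha\in\cA$ at a single point $y$. This is the only use of monotonicity.

\begin{lem}[The Critical Radius]\label{radius}
There are a universal $a\in(0,1/4]$, functions $(u_\alpha)_{\alpha\in\cA}$ with $\|u_\alpha\|_Y\lesssim1$, and a continuous function $\rho:\Bc\to[0,1]$, such that the following hold for every $y\in\Bc$.
\begin{enumerate}
\item[\rm(i)] If $0<r<\rho(y)$, then every leading label at $(y,r)$ has weight larger than $w$.
\item[\rm(ii)] If $F$ is $C^{m-1}$ near $y$, there are unique numbers $c_\alpha$ such that $F^y=F-\sum_{\alpha\in\cA}c_\alpha u_\alpha$ has $J_yF^y\in\cP_\cA$. They satisfy $|c_\alpha|\lesssim|F|_{y,1}$.
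\item[\rm(iii)] Put $\pi_yF=J_yF^y$. If $r>0$ and $\rho(y)\le r\le1$, then
\begin{align}
|\pi_yF|_{y,r}&\lesssim|F|_{y,r},\label{proj}\\
|\pi_y\varphi|_{y,r}&\lesssim(\rho(y)/r)^\gamma\|\varphi\|_Y\qquad(\varphi\in Y).\label{small}
\end{align}
\end{enumerate}
\end{lem}

Note that $\pi_y$ is linear, depends only on the jet at $y$, fixes $\cP_\cA$, and annihilates every $u_\alpha$.

\begin{proof}
Put $v=V_\cA(0,1)$. Choose $\varphi_\alpha$ and $u_\alpha$ as in the proof of Lemma \ref{monotone}. By \eqref{ubound} and \eqref{equiv}, $\|u_\alpha\|_Y+\|u_\alpha\|_B\lesssim1$. So the matrix $(\tau^{y,1}_\beta u_\alpha)_{\alpha,\beta\in\cA}$ differs from the identity by $\lesssim|y|^\gamma$. Choose $a$ so that its determinant is at least $1/2$ for $|y|\le a$. This gives (ii), and also
\begin{equation}\label{detlow}
\big|\det(\tau^{y,r}_\beta\varphi_\alpha)_{\alpha,\beta\in\cA}\big|\ge vr^{-w}/4\qquad(y\in\Bc,\ r>0).
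\end{equation}

By Lemma \ref{transport}, there is a universal $C_1$ such that $U_\cB(y,1)\le C_1v$ for all $\cB$ and all $y\in\Bc$. Define
\begin{equation}\label{rhodef}
\rho(y)=\max_{\cB:\,w(\cB)>w}\Big(\frac{U_\cB(y,1)}{C_1v}\Big)^{1/(w(\cB)-w)},
\end{equation}
with $\rho=0$ if $\cA=\cM$. By \eqref{power}, for $0<r\le1$,
\[
\frac{U_\cB(y,r)}{C_1vr^{-w}}\le
\begin{cases}
1&\text{if }w(\cB)\le w,\\
(\rho(y)/r)^{w(\cB)-w}&\text{if }w(\cB)>w.
\end{cases}
\]
If $\rho(y)>0$, equality holds in the second case for the label that attains \eqref{rhodef}. For $r<\rho(y)$, that label beats every label of weight at most $w$. This proves (i).

For $\rho(y)\le r\le1$, the same display gives $V_\cB(y,r)\lesssim vr^{-w}$ for all $\cB$. It also gives $V_{\cA\cup\{\beta\}}(y,r)\lesssim(\rho(y)/r)^\gamma vr^{-w}$ for $\beta\notin\cA$. Now apply Lemma \ref{cramer} at $(y,r)$ to the same functions $\varphi_\alpha$, using \eqref{detlow}. The function $F^y$ defined there is the one in (ii). Part (b) gives \eqref{proj}, and part (c) gives \eqref{small}.
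\end{proof}

\section{The Calder\'on--Zygmund Decomposition}\label{sec:cz}

\subsection{Keystone Jets}

We first recover $\pi_zF$, approximately and linearly, from the data near $z$.

\begin{lem}\label{keyjet}
There is a universal $\Lambda\ge1$ with the following property. Suppose that $z\in\Bc$ and $0<\Lambda\rho(z)\le1/2$, and put $B_z=B(z,\Lambda\rho(z))$. Then there is a bounded linear map $P_z:\J(B_z)\to\cP_\cA$ such that, for all $f\in\J(B_z)$ and $F\in W^{m,p}(B_z)$,
\begin{equation}\label{keyerr}
|P_zf-\pi_zF|_{z,\rho(z)}\lesssim\|\nabla^mF^z\|_{L^p(B_z)}+\|F^z-f\|_{L^p(B_z,d\mu)}.
\end{equation}
\end{lem}

\begin{proof}
Put $r=\Lambda\rho(z)$, and let $P\in\cP_\cA$ and $G\in W^{m,p}(B_z)$. Let $\varphi=\theta(P-G)$, where $\theta$ is a cutoff for $B_z$ as in \eqref{cutoff}, equal to $1$ near $z$. Then $\|\varphi\|_Y\lesssim|P|_{z,r}+\E_{B_z}(G,P)$ and $P=\pi_z\varphi+\pi_zG$. By \eqref{small}, \eqref{proj}, and \eqref{equiv},
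\[
|P|_{z,r}\le C\Lambda^{-\gamma}|P|_{z,r}+C\,\E_{B_z}(G,P),
\]
with $C$ independent of $\Lambda$. Fix $\Lambda$ so that $C\Lambda^{-\gamma}\le1/2$. Taking the infimum over $G$ gives $|P|_{z,r}\lesssim\|P\|_{\J(B_z)}$ for all $P\in\cP_\cA$.

The functionals $\tau_\beta^{z,r}$ with $\beta\notin\cA$ are coordinates on $\cP_\cA$. Extend them to $\J(B_z)$ by Hahn--Banach. We obtain a projection $P_z$ onto $\cP_\cA$ with $|P_zf|_{z,r}\lesssim\|f\|_{\J(B_z)}$. Therefore
\[
|P_zf-\pi_zF|_{z,r}=|P_z(f-\pi_zF)|_{z,r}\lesssim\E_{B_z}(F^z-\pi_zF,\,f-\pi_zF).
\]
The function $F^z-\pi_zF$ has zero jet at $z$, so \eqref{equiv} gives \eqref{keyerr}.
\end{proof}

We define $P_z$ on $\J(B)$ at the remaining points of $\Bc$ as follows. If $\Lambda\rho(z)>1/2$, put $P_z=0$. On the set $Z_0=\{\rho=0\}$, cutting off and applying \eqref{small} shows that
\begin{equation}\label{exact}
\pi_zG=0\quad\text{if }z\in Z_0,\ G\in W^{m,p}(B),\text{ and }G\in L^p(d\mu)\text{ near }z.
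\end{equation}
So for $z\in Z_0$ we may put $P_zf=\pi_zF$, where $F$ is any function with $\E_B(F,f)<\infty$. This does not depend on $F$, and it is linear in $f$.

\subsection{Keystone Points}

For $x\in\R^n$, define
\[
d(x)=\min_{z\in\Bc}\Big(\rho(z)+\frac{|x-z|}{2\Lambda}\Big).
\]
This function has Lipschitz constant $1/(2\Lambda)\le1/2$. It vanishes exactly on $Z_0$, and $d\le\rho\le1$ on $\Bc$. Write $\overline B_z=\{x:|x-z|\le\Lambda\rho(z)\}$, which is $\{z\}$ when $z\in Z_0$.

\begin{lem}\label{keypts}
There is a set $Z$ of \emph{keystone points}, with $Z_0\subset Z\subset\Bc$, such that:
\begin{enumerate}
\item[\rm(i)] for each $x\in\Bc$, some $z\in Z$ satisfies $|x-z|+\rho(z)\lesssim d(x)$;
\item[\rm(ii)] the sets $\overline B_z$, $z\in Z$, have bounded overlap;
\item[\rm(iii)] only boundedly many $z\in Z$ have $\Lambda\rho(z)>1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
Among the points with $d(z)=\rho(z)>0$, take a maximal family for which the cubes $B(z,\rho(z))$ are disjoint. Let $Z$ be the union of this family and $Z_0$.

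If $y$ attains the minimum defining $d(x)$, then $|x-y|+\rho(y)\lesssim d(x)$. Also $d(y)\ge d(x)-|x-y|/(2\Lambda)=\rho(y)$, so $d(y)=\rho(y)$. If $y\in Z_0$, take $z=y$. Otherwise some $z$ in the family has $|y-z|<\rho(y)+\rho(z)$. The Lipschitz bound on $d$ then gives $\rho(z)\le3\rho(y)$. This proves (i).

If $z\in Z$ and $x\in\overline B_z$, then $|d(x)-\rho(z)|\le\rho(z)/2$. So a point $x\in Z_0$ lies only in $\overline B_x$. For $x\notin Z_0$, the points $z$ with $x\in\overline B_z$ give disjoint cubes $B(z,\rho(z))$ of radius $\simeq d(x)$ within distance $\lesssim d(x)$ of $x$. Comparing volumes proves (ii), and also (iii).
\end{proof}

\subsection{Defining the Decomposition}

The \emph{dyadic cubes} are the closed cubes obtained from $\Bc$ by repeated bisection. For a dyadic cube $Q$ with center $x_Q$ and sidelength $\delta_Q$, put $Q^*=B(x_Q,2\delta_Q/a)$, so that $2Q\subset aQ^*$. Write $|P|_Q=|P|_{x_Q,\delta_Q}$. Fix a point $z_Q\in Z$ given by Lemma \ref{keypts}(i) for $x=x_Q$. Fix also a smooth $\chi_Q\ge0$ that equals $1$ on $Q$, is supported in $2Q$, and has $|\nabla^k\chi_Q|\lesssim\delta_Q^{-k}$ for $k\le m$.

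For $0\le\eta\le1$, put $d_\eta=\max(d,\eta)$. Let $CZ_\eta$ be the collection of maximal dyadic cubes with
\begin{equation}\label{ok}
\delta_Q\le\frac a4\min_Qd_\eta.
\end{equation}
The operator is built on $CZ_0$. The finite collections $CZ_\eta$, $\eta>0$, serve only to prove regularity across $Z_0$.

The cubes of $CZ_\eta$ have disjoint interiors and cover $\Bc\cap\{d_\eta>0\}$. If $Q$ satisfies \eqref{ok}, then $Q^*$ has radius at most $d_\eta(x_Q)/2$. Hence $Q^*\subset B$, and $d_\eta$ varies on $Q^*$ by a factor of at most $5/3$. The cube $\Bc$ violates \eqref{ok}, so each $Q\in CZ_\eta$ has a parent, which violates it too. Therefore
\begin{equation}\label{geom}
d_\eta\simeq\delta_Q\text{ on }Q^*,\qquad|z_Q-x_Q|+\rho(z_Q)\lesssim\delta_Q\qquad(Q\in CZ_\eta).
\end{equation}
It follows that each $Q^*$ meets boundedly many others, all of comparable size. The functions $\theta_Q^\eta=\chi_Q/\sum_{Q'\in CZ_\eta}\chi_{Q'}$ thus form a locally finite partition of unity on $\Bo\cap\{d_\eta>0\}$, with $|\nabla^k\theta_Q^\eta|\lesssim\delta_Q^{-k}$.

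Finally, we claim that
\begin{equation}\label{stable}
\text{if }d(x)\ge2\eta>0,\text{ then }CZ_\eta\text{ and }CZ_0\text{ contain the same cubes }Q\text{ with }x\in Q^*.
\end{equation}
Indeed, if $x\in Q^*$ and \eqref{ok} holds for $\eta$, then $d_\eta>\eta$ on $Q$, so \eqref{ok} holds for $0$. The converse is trivial, and the condition $x\in Q^*$ passes to ancestors.

\section{Proof of the Main Lemma}\label{sec:mainlemma}

\subsection{The Operator}

If $Q\in CZ_0$, then the radius of $Q^*$ is less than $d(x_Q)\le\rho(x_Q)$. By Lemma \ref{radius}(i) and the inductive hypothesis, the operator $T_{Q^*}$ exists. For $f\in\J(B)$ and a dyadic cube $Q$, put $P_Q=P_{z_Q}f$ and
\[
G_Q=\begin{cases}P_Q+T_{Q^*}(f-P_Q)&\text{if }Q\in CZ_0,\\ P_Q&\text{otherwise.}\end{cases}
\]
Let $T^\eta f=\sum_{Q\in CZ_\eta}\theta^\eta_QG_Q$ on $\Bo\cap\{d_\eta>0\}$, and define
\[
T_Bf(x)=\begin{cases}T^0f(x)&\text{if }x\in\Bo\setminus Z_0,\\ (P_xf)(x)&\text{if }x\in\Bo\cap Z_0.\end{cases}
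\]
This is linear in $f$. By homogeneity, it suffices to fix $F$ with $\E_B(F,f)\le1$ and to prove that $T_Bf\in W^{m,p}(\Bo)$ with $\E_{\Bo}(T_Bf,f)\lesssim1$.

\subsection{Estimates for the Local Problems}

Define two functions on $B$, extended by zero, and a measure:
\[
g=|\nabla^mF|+\sum_{\alpha\in\cA}|\nabla^mu_\alpha|,\qquad h=|F-f|+\sum_{\alpha\in\cA}|u_\alpha|,\qquad d\lambda=g^p\,dx+h^p\,d\mu.
\]
Then $\lambda(\R^n)\lesssim1$. By \eqref{equiv} and Lemma \ref{radius}, for every $z\in\Bc$,
\begin{equation}\label{dom}
|\nabla^mF^z|\lesssim g\ \text{ and }\ |F^z-f|\lesssim h\ \text{ on }B,\qquad|\pi_zF|_{z,1}\lesssim1.
\end{equation}
Let $q=(n+p)/2$, and let $g^*(x)$ be the supremum of $(|R|^{-1}\int_Rg^q)^{1/q}$ over cubes $R\ni x$. Since $p/q>1$, the maximal theorem gives $\|g^*\|_{L^p}\lesssim1$. For $Q\in CZ_\eta$, put
\[
e_Q=|P_Q-\pi_{z_Q}F|_Q,\qquad b_Q=e_Q+\|g^*\|_{L^p(Q)}+\lambda(Q^*)^{1/p}.
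\]

\begin{lem}\label{estimates}
Let $0\le\eta\le1$. Then $\sum_{Q\in CZ_\eta}b_Q^p\lesssim1$, and each $Q\in CZ_\eta$ satisfies
\begin{gather}
|P_Q-\pi_zF|_Q\lesssim b_Q\quad\text{if }z\in\Bc\text{ and }|z-x_Q|+\rho(z)\lesssim\delta_Q,\label{compat}\\
\|f-P_Q\|_{\J(Q^*)}\lesssim b_Q.\label{data}
\end{gather}
\end{lem}

\begin{proof}
For $z\in Z\setminus Z_0$, put $\epsilon_z=|P_zf-\pi_zF|_{z,\rho(z)}$. If $\Lambda\rho(z)\le1/2$, then $\epsilon_z^p\lesssim\lambda(B_z)$ by \eqref{keyerr} and \eqref{dom}. Otherwise $\epsilon_z\lesssim1$ by \eqref{dom}. So Lemma \ref{keypts} gives $\sum_z\epsilon_z^p\lesssim1$.

If $z_Q\in Z_0$, then $e_Q=0$. If $z_Q=z\notin Z_0$, then $e_Q\lesssim(\rho(z)/\delta_Q)^\gamma\epsilon_z$ by \eqref{scale} and \eqref{geom}. For fixed $z$, \eqref{geom} shows that the cubes with $z_Q=z$ have $\delta_Q\gtrsim\rho(z)$, and that there are boundedly many of each size. Summing a geometric series gives $\sum_Qe_Q^p\lesssim\sum_z\epsilon_z^p\lesssim1$. The other two terms of $b_Q$ are $p$-summable, with sum $\lesssim1$, because the $Q^*$ have bounded overlap.

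Now write $y=z_Q$, and let $z\in\Bc$ with $|z-x_Q|\lesssim\delta_Q$. Some cube in $\Bc$ of sidelength $\simeq\delta_Q$ contains $Q$, $y$, and $z$. Apply \eqref{morrey} on that cube with exponent $q$, and use \eqref{dom}:
\begin{equation}\label{osc}
|J_yF^y-J_zF^y|_Q\lesssim\delta_Q^{n/p}\inf_Qg^*\le\|g^*\|_{L^p(Q)}.
\end{equation}
The map $\pi_z$ fixes $J_yF^y=\pi_yF$, and $\pi_zF^y=\pi_zF$. Hence
\[
\pi_yF-\pi_zF=\pi_z(J_yF^y-J_zF^y).
\]
If $\rho(z)\lesssim\delta_Q$, apply \eqref{proj} with $r=\max(\delta_Q,\rho(z))\simeq\delta_Q$. Together with \eqref{osc} and the definition of $e_Q$, this proves \eqref{compat}.

Finally, \eqref{osc} with $z=x_Q$ gives $|F^y-P_Q|_{x_Q,\delta_Q}\lesssim b_Q$. By \eqref{equiv} and \eqref{dom}, we obtain $\E_{Q^*}(F^y-P_Q,f-P_Q)\lesssim b_Q$. This proves \eqref{data}.
\end{proof}

\subsection{Patching}

By \eqref{data} and the inductive hypothesis,
\begin{align}
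\|G_Q-P_Q\|_{aQ^*}&\lesssim b_Q&&(Q\in CZ_\eta),\label{G1}\\
\|G_Q-f\|_{L^p(aQ^*,d\mu)}&\lesssim b_Q&&(Q\in CZ_0).\label{G2}
\end{align}

\emph{The Sobolev estimate.} Let $\eta>0$. Then $T^\eta f$ is a finite sum and belongs to $W^{m,p}(\Bo)$. For $Q,Q'\in CZ_\eta$, write $Q'\leftrightarrow Q$ if $2Q'$ meets $Q$. In that case \eqref{compat} applies with $z=z_{Q'}$, and gives $|P_Q-P_{Q'}|_Q\lesssim b_Q+b_{Q'}$. On $Q$ we have
\[
T^\eta f-P_Q=\sum_{Q'\leftrightarrow Q}\theta^\eta_{Q'}\big[(G_{Q'}-P_{Q'})+(P_{Q'}-P_Q)\big].
\]
So the Leibniz rule, \eqref{equiv}, and \eqref{G1} yield
\begin{equation}\label{patch}
\|T^\eta f-P_Q\|_Q\lesssim\sum_{Q'\leftrightarrow Q}b_{Q'}\lesssim1.
\end{equation}
Summing $p$-th powers of the first inequality gives $\|\nabla^mT^\eta f\|_{L^p(\Bo)}\lesssim1$. For $x\in Q$, \eqref{patch}, \eqref{scale}, and \eqref{dom} give
\[
|T^\eta f|_{x,1}\lesssim1+e_Q+|\pi_{z_Q}F|_{z_Q,1}\lesssim1.
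\]
Hence $\|T^\eta f\|_{\Bo}\lesssim1$, uniformly in $\eta$.

\emph{The limit $\eta\to0$.} If $x\in\Bo\setminus Z_0$, then $T^\eta f(x)=T_Bf(x)$ for small $\eta$, by \eqref{stable}. If $x\in\Bo\cap Z_0$, take $Q\in CZ_\eta$ containing $x$, so that $\delta_Q\simeq\eta$. Then \eqref{patch} and \eqref{compat}, with $z=x$, give $|T^\eta f-P_xf|_{x,\eta}\lesssim1$. So $J_xT^\eta f\to P_xf$ by \eqref{scale}.

Thus $T^\eta f\to T_Bf$ at every point of $\Bo$. By weak compactness, $T_Bf\in W^{m,p}(\Bo)$ and $\|T_Bf\|_{\Bo}\lesssim1$. By the compact embedding, the convergence holds in $C^{m-1}$, and therefore
\begin{equation}\label{jets}
J_xT_Bf=P_xf\qquad(x\in\Bo\cap Z_0).
\end{equation}

\emph{The error.} Off $Z_0$ we have $T_Bf-f=\sum_{Q\in CZ_0}\theta^0_Q(G_Q-f)$. At $x\in Z_0$ we have $T_Bf(x)=F^x(x)$, so $|T_Bf-f|\lesssim h$ there by \eqref{dom}. By \eqref{G2},
\[
\int_{\Bo}|T_Bf-f|^p\,d\mu\lesssim\sum_{Q\in CZ_0}b_Q^p+\int h^p\,d\mu\lesssim1.
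\]
This proves the Main Lemma for $w$, and with it Proposition \ref{local}.\qed

\section{Proofs of the Main Theorems}

\subsection{The Linear Operator}

\begin{proof}[Proof of \eqref{T1}]
Choose $B=B(0,r)$ with $\supp(\mu)\subset\frac a2B$. Let $\theta\in C_c^\infty(aB)$ equal $1$ on $\frac a2B$, with $|\nabla^k\theta|\lesssim r^{-k}$ for $k\le m$. With $\Pi$ as in (A2), define
\begin{equation}\label{Tdef}
Tf=\Pi f+\theta\,T_B(f-\Pi f).
\end{equation}
Let $F\in L^{m,p}(\R^n)$. The Leibniz rule, \eqref{localest}, (A2), and \eqref{equiv} give
\begin{align*}
\|Tf\|_{L^{m,p}(\R^n)}+\|Tf-f\|_{L^p(d\mu)}&\lesssim\|f-\Pi f\|_{\J(B)}\lesssim\E_B(F-J_0F,f-J_0F)\\
&\lesssim\|F\|_{L^{m,p}(\R^n)}+\|F-f\|_{L^p(d\mu)}.
\end{align*}
Taking the infimum over $F$ gives the upper bound in \eqref{T1}. The lower bound holds by the definition of $\|f\|_{\J(\mu)}$.
\end{proof}

\subsection{Structure of the Operator}

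Let $E_\infty$ be the set of points all of whose neighborhoods have infinite $\mu$-measure. It is a closed subset of $\supp(\mu)$, and it is unaffected by the Lebesgue measure added in Section \ref{sec:structure}.

Say that a functional $\omega$ is \emph{carried by} a compact set $S$ if $\omega(f)=0$ whenever $f$ vanishes near $S$. This implies $\supp(\omega)\subset S$. We write $\ker\Omega'$ for the common kernel of a family $\Omega'$ of functionals.

\begin{lem}\label{depth}
Let $T_B$ be the operator constructed above. There is a family $\Omega^B$ of bounded functionals on $\J(B)$, carried by compact subsets of $B$ with bounded overlap, such that each $x\in aB$ has a subfamily $\Omega^B_x$ of bounded size with these properties.
\begin{enumerate}
\item[\rm(i)] $J_xT_Bf=0$ for all $f\in\ker\Omega^B_x$.
\item[\rm(ii)] If $x\notin E_\infty$, then $x$ has a neighborhood on which $T_Bf=0$ for all $f\in\ker\Omega^B_x$.
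\end{enumerate}
\end{lem}

\begin{proof}
We follow the induction on the weight. Let $\Omega^B$ consist of the families $\Omega^{Q^*}$ for $Q\in CZ_0$, and of the coefficients of $P_z$ for $z\in Z$ with $\Lambda\rho(z)\le1/2$. The coefficients of $P_z$ are bounded and are carried by $\overline B_z$; for $z\in Z_0$ this follows from \eqref{proj} and \eqref{exact}. The sets $\overline B_z$ and the cubes $Q^*$ have bounded overlap, and hence so do all the carriers.

For $x\notin Z_0$, consider the boundedly many $Q\in CZ_0$ with $x\in2Q$. Let $\Omega^B_x$ consist of their families $\Omega^{Q^*}_x$ and the coefficients of their nonzero maps $P_{z_Q}$. If $f\in\ker\Omega^B_x$, then $P_Q=0$ for these cubes. So $T_Bf=\sum\theta^0_QT_{Q^*}f$ on a neighborhood of $x$ independent of $f$, with the sum taken over these cubes. Both (i) and (ii) follow by induction.

For $x\in Z_0$, let $\Omega^B_x$ consist of the coefficients of $P_x$. Then (i) follows from \eqref{jets}. Suppose also that $x\notin E_\infty$. Then every polynomial in $\cP$ is the jet at $x$ of a function in $Y$, so $V_\cM(x,1)>0$. Since $\rho(x)=0$, \eqref{rhodef} forces $\cA=\cM$. In that case $\cP_\cA=\{0\}$, $Z_0=\Bc$, and $T_B=0$, so (ii) holds.
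\end{proof}

\begin{proof}[Proofs of \eqref{T2}, \eqref{T3}, and Theorem \ref{struct}]
Let $\Omega$ consist of $\Omega^B$ and the coefficients of $\Pi$. Let $\Omega_x$ consist of the coefficients of $\Pi$, together with $\Omega^B_x$ if $x\in\supp(\theta)$. By \eqref{Tdef}, properties (i) and (ii) of Lemma \ref{depth} hold for $T$ at every $x\in\R^n$. A linear map that vanishes on $\ker\Omega_x$ factors through the members of $\Omega_x$. This proves part 1 of Theorem \ref{struct}.

\emph{The functionals $\psi_\ell$.} Cover $\R^n\setminus E_\infty$ by countably many of the neighborhoods in (ii), belonging to points $x_1,x_2,\dots$. Make them disjoint to obtain a Borel partition $\{N_j\}$ of $\R^n\setminus E_\infty$. The seminorm $f\mapsto\|\nabla^mTf\|_{L^p(N_j)}$ vanishes on $\ker\Omega_{x_j}$, which has bounded codimension. By (A1), its $p$-th power is $\simeq\sum_i|\psi_{j,i}(f)|^p$, for boundedly many $\psi_{j,i}$ in the span of $\Omega_{x_j}$. Enumerate the $\psi_{j,i}$ as $\psi_\ell$. Then
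\begin{equation}\label{offE}
\|\nabla^mTf\|^p_{L^p(\R^n\setminus E_\infty)}\simeq\sum_\ell|\psi_\ell(f)|^p.
\end{equation}

\emph{The field $\vec S$.} Let $K\subset E_\infty$ be the set of Lebesgue density points of $E_\infty$, and put $S_y(f)=J_yTf$ for $y\in K$. If $G\in L^{m,p}(\R^n)$ has the same jets as $Tf$ on $K$, then $G$ and $Tf$ have the same derivatives of order $m$ almost everywhere on $K$. Since $E_\infty\setminus K$ is Lebesgue null,
\begin{equation}\label{onE}
\|\nabla^mTf\|_{L^p(E_\infty)}\lesssim\|\vec S(f)\|_{L^{m,p}(K)}\le\|Tf\|_{L^{m,p}(\R^n)}.
\end{equation}

The coefficients of $S_y$ are carried by $\{y\}$. To see this, suppose that $f$ vanishes near $y\in K$. Then the continuous function $Tf$ is in $L^p(d\mu)$ near $y$, so it vanishes on $E_\infty$ near $y$. If $J_yTf$ were nonzero, its lowest nonzero homogeneous part at $y$ would keep $Tf$ nonzero on a truncated open cone with vertex $y$. This is impossible at a density point of $E_\infty$. We add these coefficients to $\Omega$, which raises the overlap by at most $D$. This proves part 3.

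\emph{The maps $\zeta_\ell$.} Partition $\supp(\mu)$ into countably many Borel sets $A_\ell$. Take them of finite measure if $\mu$ is $\sigma$-finite, and use a single set if $\mu$ is finite. Put $\zeta_\ell(f)=\mathbf 1_{A_\ell}Tf$. This function is bounded, so it lies in $L^p(d\mu)$ when $\mu(A_\ell)<\infty$. Moreover,
\[
\sum_\ell\int_{A_\ell}|\zeta_\ell(f)-f|^p\,d\mu=\|Tf-f\|_{L^p(d\mu)}^p.
\]
Define $M$ by \eqref{T3}. Then \eqref{T2} follows from this identity, \eqref{offE}, and \eqref{onE}. Part 2 follows from part 1 and the choice of the $\psi_\ell$.

Finally, if $\mu$ is finite, then $E_\infty=K=\emptyset$. Finitely many of the neighborhoods in (ii) cover the compact set $\supp(\theta)$, and $Tf=\Pi f$ on its complement. So we may use finitely many $N_j$, take $\Omega_x=\Omega_{x_j}$ on $N_j$, and discard all other functionals. This proves part 4.
\end{proof}

\begin{proof}[Proof of Corollary \ref{trace}]
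As in \cite{Dr}, let $\mu(A)=\infty$ if $A$ meets $E$, and $\mu(A)=0$ otherwise. Then $\int|F-f|^p\,d\mu$ is zero if $F=f$ on $E$, and infinite if not. So $\J(\mu)$ is identified with $L^{m,p}(E)$, and the integrals in \eqref{T3} vanish. Theorems \ref{main} and \ref{struct} give the result.
\end{proof}

\end{document}
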